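\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\qdim}{qdim}

\begin{document}

\title[Asymptotics of characters at level $-1$]
{On asymptotics of characters of $L_{\mathfrak{sl}_\ell}(-\Lambda_0)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Bringmann, Mahlburg, and
Milas for the characters of the ordinary irreducible
$L_{\mathfrak{sl}_\ell}(-\Lambda_0)$-modules. We apply Cauchy's formula on a
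circle where the generating product is positive, and take the limit factor by
factor. The first factor alone justifies dominated convergence. The argument
treats all $\ell$ at once and uses no theta functions or quasimodular forms.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The size of a module for a vertex operator algebra is measured by the growth
of its character as $q\to1$. For affine vertex algebras of positive integral
level, the characters are modular, and their growth can be read off from a
transformation law. At negative levels modularity may fail, and another
argument is needed.

\subsection{Characters at level $-1$}
Let $\mathfrak g=\mathfrak{sl}_\ell$ with $\ell\geq3$. Adamovi\'c and
Per\v{s}e \cite{AP} classified the ordinary irreducible modules of
$L_{\mathfrak g}(-\Lambda_0)$. They are
\[
V_s:=L_{\mathfrak g}(-(s+1)\Lambda_0+s\Lambda)
\qquad\left(s\in\N_0,\ \Lambda\in\{\Lambda_1,\Lambda_{\ell-1}\}\right),
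\]
and the two choices of $\Lambda$ give the same character. Write
$q:=e^{2\pi i\tau}$ and $(a)_\infty=(a;q)_\infty:=\prod_{j\geq0}(1-aq^j)$,
and set
\begin{equation}\label{E:Fdef}
F_{\ell,s}(q):=(q)_\infty^{\ell^2}\coeff_{\zeta^s}
\frac{1}{(\zeta)_\infty^\ell\left(\zeta^{-1}q\right)_\infty^\ell},
\end{equation}
where the Laurent expansion is taken in the annulus $|q|<|\zeta|<1$. In the
notation of \cite{BMM}, the character formula of Kac and Wakimoto
\cite[Section 1]{KW} reads
\begin{equation}\label{E:char}
\ch[V_s](\tau)=q^{\frac{s^2}{2\ell}+\frac s2+\frac{\ell+1}{24}}
\frac{F_{\ell,s}(q)}{(q)_\infty^{\ell^2-1}}.
\end{equation}

\subsection{Earlier work on asymptotics}
Answering a question of Kac, Bringmann, Mahlburg, and Milas \cite{BMM} found
the main term of $F_{\ell,s}(q)$ as $q\to1^-$. Their proof, the only one that
we know of, rests on a formula of Bringmann, Rolen, and Zwegers \cite{BRZ}
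for Jacobi forms of negative index. This formula expresses $F_{\ell,s}$
through partial theta functions and quasimodular forms, which are then
estimated by Euler--Maclaurin summation and by the transformation laws of
Eisenstein series. The constant appears as a value of a higher order
Bernoulli polynomial. Both the estimates and the evaluation of the constant
are done separately for odd and even $\ell$.

Closest to our approach is the work of Bringmann and Folsom
\cite[Section 5]{BF} on characters of $\mathfrak{sl}(m|n)^\wedge$ for
$m>n\geq1$ (see \cite{BFM} for $m=n$). They write the character as a Fourier
integral of a theta quotient, apply the modular transformation of the Jacobi
theta function, and estimate the error. This leaves an integral of a Gaussian
times a power of the hyperbolic secant. The product in \eqref{E:Fdef}
corresponds to $m=0$, which lies outside the hypotheses of those papers,
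although their method can be adapted to it. We start from the same Fourier
integral, but need neither the theta transformation nor the error estimate.

Instead we let $q\to1$ in each factor of the product. This idea also has
precedents. In physics it is used to reduce superconformal indices and vertex
algebra characters to partition functions on the three-sphere \cite{GY,PP}.
The pointwise limit that we need is a case of the convergence of the
$q$-gamma function to the gamma function, for which see Koornwinder
\cite{Ko}; related factorwise estimates appear in \cite[Section 5]{BKW}. We
prove this limit directly. The observation that keeps the argument short is
that the first factor by itself gives an integrable majorant on the whole
contour, so the contour never has to be split.

\subsection{Main results}
The following is \cite[Theorem 1.1]{BMM}. It is stated there for $\ell\geq3$
and $s\geq0$, but \eqref{E:Fdef} and our proof make sense without these
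restrictions.

\begin{theorem}\label{main}
Fix $\ell\in\N$ and $s\in\Z$. Then, as $t\to0^+$,
\[
F_{\ell,s}\left(e^{-t}\right)\sim\mathcal C_\ell
\left(\frac{t}{2\pi}\right)^{1-\frac{\ell^2}{2}}
e^{-\frac{\pi^2\left(\ell^2-2\ell\right)}{6t}},
\qquad
\mathcal C_\ell:=\frac{2^{1-2\ell}(\ell-1)!}{\Gamma\left(\frac{\ell+1}{2}\right)^2}.
\]
\end{theorem}

From it we recover \cite[Corollary 1.2]{BMM}, which determines the
\emph{quantum dimensions}
\[
\qdim(V_s):=\lim_{t\to0^+}\frac{\ch[V_s](it)}{\ch[V_0](it)}.
\]

\begin{corollary}\label{C:char}
Fix $\ell\geq3$ and $s\in\N_0$. Then, as $t\to0^+$,
\[
\ch[V_s]\left(\frac{it}{2\pi}\right)\sim
\mathcal C_\ell\sqrt{\frac{t}{2\pi}}\,e^{\frac{\pi^2(2\ell-1)}{6t}},
\]
and consequently $\qdim(V_s)=1$.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:pre} lists the classical formulas that we use. In Section
\ref{sec:aux} we find the limit of an auxiliary product and a lower bound for
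it. Theorem \ref{main} and Corollary \ref{C:char} are deduced in Section
\ref{sec:proof}. From now on $q=e^{-t}$ with $t>0$.

\section{Preliminaries}\label{sec:pre}

\subsection{Infinite products}
Euler's product for the hyperbolic cosine is
\begin{equation}\label{E:cosh}
\cosh(\pi x)=\prod_{n=1}^\infty\left(1+\frac{4x^2}{(2n-1)^2}\right).
\end{equation}
We also use the standard asymptotics, as $t\to0^+$,
\begin{equation}\label{E:eta}
(q)_\infty\sim\sqrt{\frac{2\pi}{t}}\,e^{-\frac{\pi^2}{6t}},
\qquad
\big(q^{\frac12}\big)_\infty
=\frac{\big(q^{\frac12};q^{\frac12}\big)_\infty}{(q;q)_\infty}
\sim\sqrt2\,e^{-\frac{\pi^2}{6t}}.
\end{equation}
The first is immediate from $\eta(-\frac1\tau)=\sqrt{-i\tau}\,\eta(\tau)$,
where $\eta(\tau):=q^{\frac1{24}}(q)_\infty$ (see \cite[Theorem 3.1]{Ap}).
The second follows by applying the first at $\frac t2$ and at $t$.

\subsection{The beta integral}
Put $u=(1+e^{-2\pi x})^{-1}$, so that $u(1-u)=(2\cosh(\pi x))^{-2}$ and
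$du=2\pi u(1-u)\,dx$. Euler's beta integral gives
\begin{equation}\label{E:beta}
\int_\R\frac{dx}{(2\cosh(\pi x))^\ell}
=\frac1{2\pi}\int_0^1\big(u(1-u)\big)^{\frac\ell2-1}du
=\frac{\Gamma\left(\frac\ell2\right)^2}{2\pi(\ell-1)!}
=\mathcal C_\ell.
\end{equation}
The last step is the duplication formula
$\Gamma(\frac\ell2)\Gamma(\frac{\ell+1}2)=2^{1-\ell}\sqrt\pi\,(\ell-1)!$.

\section{Asymptotics for an auxiliary product}\label{sec:aux}

For $a>0$ and $\theta\in\R$ we have
\[
\big|1-e^{-a+i\theta}\big|^2
=4e^{-a}\left(\sinh^2\left(\tfrac a2\right)+\sin^2\left(\tfrac\theta2\right)\right).
\]
Divide this by its value at $\theta=0$, take $a=(n-\frac12)t$ and
$\theta=tx$, and multiply over $n\in\N$. For $x\in\R$, this gives
\begin{equation}\label{E:P}
P_t(x):=\frac{\big|\big(q^{\frac12}e^{itx}\big)_\infty\big|^2}
{\big(q^{\frac12}\big)_\infty^2}
=\prod_{n=1}^\infty\left(1+\frac{\sin^2(tx/2)}{\sinh^2((2n-1)t/4)}\right).
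\end{equation}

\begin{proposition}\label{P:aux}\

\noindent\textnormal{(i)} For every $x\in\R$, we have
$P_t(x)\to\cosh(\pi x)$ as $t\to0^+$.

\noindent\textnormal{(ii)} If $0<t\leq1$ and $|x|\leq\frac\pi t$, then
$P_t(x)\geq1+x^2$.
\end{proposition}

\begin{proof}
(i) The $n$-th factor of \eqref{E:P} tends to the $n$-th factor of
\eqref{E:cosh}. It also lies between $1$ and this limit, because
$|\sin(y)|\leq|y|\leq|\sinh(y)|$ for $y\in\R$. Hence, for every $N\in\N$,
\[
\prod_{n=1}^N\left(1+\frac{4x^2}{(2n-1)^2}\right)
\leq\liminf_{t\to0^+}P_t(x)\leq\limsup_{t\to0^+}P_t(x)\leq\cosh(\pi x).
\]
Now let $N\to\infty$.

(ii) Concavity of the sine on $[0,\frac\pi2]$ gives
$|\sin(\frac{tx}2)|\geq\frac{t|x|}{\pi}$. Convexity of the hyperbolic sine on
$[0,\frac14]$ gives $\sinh(\frac t4)\leq t\sinh(\frac14)<\frac t\pi$. So the
first factor of \eqref{E:P} is at least $1+x^2$, and the others are at
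least $1$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{C:char}}
\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}
We compute the coefficient in \eqref{E:Fdef} by Cauchy's formula on the
circle $\zeta=q^{\frac12}e^{itx}$, $|x|\leq\frac\pi t$, which lies in the
annulus $q<|\zeta|<1$. On this circle $\zeta^{-1}q=\overline\zeta$, and so
\[
(\zeta)_\infty\left(\zeta^{-1}q\right)_\infty=|(\zeta)_\infty|^2
=\big(q^{\frac12}\big)_\infty^2P_t(x).
\]
Since $\frac{d\zeta}{2\pi i\zeta}=\frac{t}{2\pi}dx$, we obtain
\begin{equation}\label{E:integral}
F_{\ell,s}(q)=\frac{t}{2\pi}
\frac{q^{-\frac s2}(q)_\infty^{\ell^2}}{\big(q^{\frac12}\big)_\infty^{2\ell}}
\,I_s(t),
\qquad
I_s(t):=\int_{-\frac\pi t}^{\frac\pi t}\frac{e^{-istx}}{P_t(x)^\ell}\,dx.
\end{equation}

Extend the integrand by zero to $\R$. By Proposition \ref{P:aux}, it tends
pointwise to $\cosh(\pi x)^{-\ell}$, and for $t\leq1$ its absolute value is
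at most $(1+x^2)^{-1}$. Dominated convergence and \eqref{E:beta} yield
\begin{equation}\label{E:limit}
\lim_{t\to0^+}I_s(t)=\int_\R\frac{dx}{\cosh(\pi x)^\ell}=2^\ell\mathcal C_\ell.
\end{equation}
By \eqref{E:eta}, the factor in front of $I_s(t)$ in \eqref{E:integral} is
asymptotic to
\[
2^{-\ell}\left(\frac{t}{2\pi}\right)^{1-\frac{\ell^2}{2}}
e^{-\frac{\pi^2\left(\ell^2-2\ell\right)}{6t}}.
\]
Multiplying this by \eqref{E:limit} proves the theorem. \qed

\subsection{Proof of Corollary \ref{C:char}}
Insert Theorem \ref{main} and \eqref{E:eta} into \eqref{E:char}, where the
power of $q$ tends to $1$. The exponent of $\frac t{2\pi}$ becomes
$1-\frac{\ell^2}2+\frac{\ell^2-1}2=\frac12$, and that of
$e^{\frac{\pi^2}{6t}}$ becomes $(\ell^2-1)-(\ell^2-2\ell)=2\ell-1$. The main
term is the same for $V_s$ and $V_0$, so $\qdim(V_s)=1$. \qed

\begin{remarks}\

\noindent(1) The quantum dimensions can be found without \eqref{E:eta}.
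Indeed, for $\ell\geq3$, \eqref{E:char} and \eqref{E:integral} give
\[
\frac{\ch[V_s]\left(\frac{it}{2\pi}\right)}{\ch[V_0]\left(\frac{it}{2\pi}\right)}
=e^{-\frac{s^2t}{2\ell}}\frac{I_s(t)}{I_0(t)},
\]
which tends to $1$ by \eqref{E:limit}. The next term is also easy to obtain.
As $P_t$ is even, we may replace $e^{-istx}$ by $\cos(stx)$ in $I_s(t)$.
Proposition \ref{P:aux}\,(ii) then shows that, for $t\leq1$,
\[
0\leq I_0(t)-I_s(t)\leq\frac{s^2t^2}{2}\int_\R\frac{x^2\,dx}{(1+x^2)^\ell}.
\]
After replacing $t$ by $2\pi t$, we conclude that
\[
\frac{\ch[V_s](it)}{\ch[V_0](it)}=1-\frac{\pi s^2}{\ell}\,t+O\left(t^2\right).
\]
For $\ell=3$, Corollary 6.2 of the arXiv version of \cite{BMM} has
$\frac{\pi^2-1}{3\pi}$ in place of $\frac\pi3$. The difference comes from an
extra factor $t^{-1}$ before the second sum in Proposition 6.1 of that
version.

\smallskip
\noindent(2) The proof also allows $s\in\Z$ to vary with $t$. If
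$st\to\sigma\in\R$, then $q^{-\frac s2}\to e^{\frac\sigma2}$, and the
integrand in \eqref{E:limit} gains the factor $e^{-i\sigma x}$. Under the
substitution used for \eqref{E:beta}, this factor becomes
$(\frac{1-u}{u})^{\frac{i\sigma}{2\pi}}$. Thus Theorem \ref{main} holds with
$\mathcal C_\ell$ replaced by
\[
\frac{e^{\frac\sigma2}}{2\pi(\ell-1)!}
\left|\Gamma\left(\frac\ell2+\frac{i\sigma}{2\pi}\right)\right|^2.
\]
\end{remarks}

\end{document}
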